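\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\begin{document}

\title{A necessary and sufficient condition for recurrence\\ of stable-like processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize recurrence of the Feller process on the line with symbol $-i\beta(x)\xi+\gamma(x)|\xi|^{\alpha(x)}$. The criterion is of Chung--Fuchs type, with the symbol averaged against a stationary measure, and it needs no assumption beyond those used to define the process. For periodic coefficients, and for coefficients satisfying a Dini condition at infinity, we obtain complete classifications that include the critical cases. We also show that recurrence is not monotone in $\alpha$, even without drift, and that the explicit test can fail without the Dini condition.
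\end{abstract}

\section{Introduction}

Recurrence of a L\'evy process is decided by an integral test on its characteristic exponent. The purpose of this paper is to find the corresponding test for stable-like processes. Throughout, $\alpha,\beta,\gamma$ are bounded $C^1$ functions on $\R$ with bounded derivatives, and
\[
0<\alpha_0:=\inf\alpha\le\alpha_1:=\sup\alpha<2,\qquad \inf\gamma>0 .
\]
The \emph{stable-like process} $X=\{X_t\}_{t\ge0}$ (see \cite{Bass,SW,San13}) is the Feller process with symbol $p(x,\xi)=-i\beta(x)\xi+\gamma(x)|\xi|^{\alpha(x)}$. Its generator is
\[
\A f=\beta f'+\J f,\qquad \J f(x)=\mathrm{p.v.}\!\int(f(y)-f(x))k(x,y)\,dy,\qquad k(x,y)=\frac{c(x)}{|y-x|^{1+\alpha(x)}},
\]
where $c=\pi^{-1}\gamma\,\Gamma(1+\alpha)\sin(\pi\alpha/2)$.

Our starting point is the work of N.~Sandri\'c \cite{San13}. Put
\[
b(x):=\sgn(x)\frac{\alpha(x)}{c(x)}|x|^{\alpha(x)-1}\beta(x),\qquad D(x):=b(x)+\pi\cot\frac{\pi\alpha(x)}2 .
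\]
By \cite[Theorem 1.1]{San13}, $X$ is recurrent if $\limsup_{|x|\to\infty}D(x)<0$, and transient if $\liminf_{|x|\to\infty}D(x)>0$. This leaves open all cases in which $D$ tends to zero or keeps changing sign, and all cases in which the two half-lines compete.

Further sufficient conditions are known. R.~Schilling and J.~Wang \cite{SW} and Sandri\'c \cite{San16a} gave Chung--Fuchs type conditions involving $\inf_x\re p(x,\xi)$ and $\sup_x|p(x,\xi)|$. Lyapunov conditions for general L\'evy-type processes are in \cite{San16b}. For Markov chains with constant tail index and a drift of order $|x|^{1-\alpha}$, N.~Georgiou, M.~Menshikov, D.~Petritis and A.~Wade \cite{GMPW} located the phase transition, apart from the boundary value.

Necessary and sufficient conditions are known for special driftless models. If $\alpha$ and $\gamma$ are constant near $+\infty$ and near $-\infty$, B.~B\"ottcher \cite{Bot} proved that $X$ is recurrent exactly when $\alpha(+\infty)+\alpha(-\infty)\ge2$; see \cite{MPW} for random walks of this kind. If $\alpha$ and $\gamma$ are periodic and $\{\alpha=\alpha_0\}$ has positive measure, the results of B.~Franke \cite{Fra} show that $X$ is recurrent exactly when $\alpha_0\ge1$. We know of no earlier criterion that decides every case.

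We now state our results. A nonzero Radon measure $m\ge0$ on $\R$ is called \emph{stationary} if $\A f\in L^1(m)$ and $\int\A f\,dm=0$ for all $f\in C_c^2(\R)$. It may have infinite mass. Fix any $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\int\chi=1$, and define
\[
P(r):=\int\frac{r\,\gamma(x)}{(r+|x|)^{1+\alpha(x)}}\,m(dx),\qquad Q(r):=\frac1r\int\beta(x)\chi\Big(\frac xr\Big)m(dx).
\]

\begin{theorem}\label{t1}
If there is no stationary measure, then $X$ is transient. If $m$ is any stationary measure, then $X$ is recurrent if and only if
\begin{equation}\label{CF}
\int_1^\infty\frac{P(r)}{P(r)^2+Q(r)^2}\,\frac{dr}r=\infty .
\end{equation}
\end{theorem}

The next two theorems involve the coefficients only. Let $\Psi=\Gamma'/\Gamma$ and
\[
\Sigma(\alpha,d):=\frac{\pi^2+d^2}2+\big(\Psi(1)-\Psi(\alpha)\big)\Big(\pi\cot\frac{\pi\alpha}2-d\Big).
\]
We show in Section 3 that $\Sigma\ge\pi^2/2$.

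\begin{theorem}\label{t2}
For $d\in\R$ let $L_d(x):=(D(x)-d\sgn x)\ln|x|-\Sigma(\alpha(x),d\sgn x)$.
\begin{enumerate}[(i)]
\item If $\limsup_{|x|\to\infty}L_d(x)<0$ for some $d$, then $X$ is recurrent.
\item If $\liminf_{|x|\to\infty}L_d(x)>0$ for some $d$, then $X$ is transient.
\end{enumerate}
\end{theorem}

For $-1<\theta<\alpha$ let
\[
N(\alpha,\theta):=\frac{\Gamma(1+\theta)\Gamma(\alpha-\theta)}{\Gamma(\alpha)},\qquad
D^0(\alpha,\theta):=\frac1\theta\Big(1-\frac{\sin\pi(\alpha/2-\theta)}{\sin(\pi\alpha/2)}\Big),
\]
with $D^0$ extended continuously to $\theta=0$. Set $D(x,\theta):=b(x)/N(\alpha(x),\theta)+D^0(\alpha(x),\theta)$, so that $D(x,0)=D(x)$.

\begin{theorem}\label{t3}
Suppose that $q(t):=\big(\alpha(e^t),\alpha(-e^t),\arctan b(e^t),\arctan b(-e^t)\big)$ satisfies
\begin{equation}\label{Dini}
\sum_{n\ge1}\ \osc_{[n,n+1]}q<\infty ,
\end{equation}
and let $d_\pm:=\lim_{x\to\pm\infty}D(x)\in[-\infty,\infty]$.
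\begin{enumerate}[(i)]
\item If $d_+<-d_-$, then $X$ is recurrent. If $d_+>-d_-$, then $X$ is transient.
\item If $d_+=-d_-$, there are $\varepsilon,r_0>0$ such that, for $r\ge r_0$, the equation
\begin{equation}\label{root}
D(r,\theta)+D(-r,\theta)=\theta D(r,\theta)D(-r,\theta)
\end{equation}
has exactly one root $\vartheta(r)\in(-\varepsilon,\varepsilon)$. The process $X$ is recurrent if and only if
\begin{equation}\label{test}
\int_{r_0}^\infty\exp\Big(\int_{r_0}^r\vartheta(s)\frac{ds}s\Big)\frac{dr}{r\,(1+\max\{0,b(r),b(-r)\})}=\infty .
\end{equation}
\end{enumerate}
\end{theorem}

We add some comments. First, $P(r)$ and $-Q(r)$ are weighted $m$-integrals of the real and imaginary parts of $p(x,1/r)$ over the region $|x|\lesssim r$. For constant coefficients and Lebesgue measure, $P(r)=2\gamma r^{1-\alpha}/\alpha$ and $Q(r)=\beta$. Then \eqref{CF} is equivalent to the classical condition $\int_0^1\re(1/p(\xi))\,d\xi=\infty$ (see \cite[Section 37]{Sato}). Second, Theorem \ref{t2} with $d=0$ already contains \cite[Theorem 1.1]{San13}. The parameter $d$ lets one half-line compensate for the other, and the logarithm resolves the boundary case to second order. Third, \eqref{Dini} holds whenever $\alpha$ and $b$ are monotone near $+\infty$ and near $-\infty$. For example, let $\alpha\in(1,2)$ be constant, $\gamma=1$, and $\beta(x)=|x|^{1-\alpha}(\ln|x|)^\rho$ for large $|x|$, with $\rho>0$. Then $\vartheta(r)$ is asymptotic to a positive multiple of $(\ln r)^{-2\rho}$, so $X$ is recurrent if and only if $\rho\le1$.

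The following corollaries extend the classifications of Franke and B\"ottcher.

\begin{corollary}\label{c1}
Let $\alpha,\beta,\gamma$ be $1$-periodic. Then there is a $1$-periodic stationary measure $m$, and $X$ is recurrent if and only if either $\alpha_0=1$, or $\alpha_0>1$ and $\int_{[0,1)}\beta\,dm=0$.
\end{corollary}

\begin{corollary}\label{c2}
Let $\beta=0$ and assume \eqref{Dini}. Then $X$ is recurrent if and only if
\begin{equation}\label{free}
\int_1^\infty\exp\Big(\int_{1<|x|<r}\frac{\alpha(x)-1}{2|x|}\,dx\Big)\frac{dr}r=\infty .
\end{equation}
\end{corollary}

The measure $m$ is not explicit in general, and one would like a test such as \eqref{free} to hold for all $\alpha$. Our last result shows that no test which is monotone in $\alpha$ can do so.

\begin{theorem}\label{t4}
Let $\beta=0$, $\gamma=1$ and $\alpha(x)=1+a(x)/\ln|x|$ for large $|x|$, where $a$ is smooth and $1$-periodic. Put $\bar a:=\int_0^1ae^{-a}\big/\int_0^1e^{-a}$. Then $X$ is recurrent if $\bar a>-1$ and transient if $\bar a<-1$. Consequently:
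\begin{enumerate}[(i)]
\item there are indices $\alpha\le\tilde\alpha$ such that $\alpha$ gives a recurrent process and $\tilde\alpha$ a transient one;
\item Corollary \ref{c2} is false if \eqref{Dini} is replaced by $\osc_{[n,n+1]}q=O(1/n)$.
\end{enumerate}
\end{theorem}

Let us describe the method. Theorem \ref{t1} is proved by estimating the energy of the resolvent with respect to $m$. Energy methods for non-reversible processes with a given invariant measure were developed by A.~Gaudilli\`ere and C.~Landim \cite{GL} and by M.~Gim and G.~Trutnau \cite{GT}. The new point is Lemma \ref{key}: on the line, stationarity reduces the whole effect of the drift at scale $r$ to the single number $Q(r)$, so no sector condition is needed. Theorems \ref{t2}, \ref{t3} and \ref{t4} use the Foster--Lyapunov method, as in \cite{Lam,San13}. Power functions with different weights on the two half-lines, and the equation for their exponent, come from the work on oscillating and heavy-tailed walks in \cite{MPW,GMPW}. Here we let the exponent and the weights vary with the scale. We do not discuss ergodicity.

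Section 2 collects general facts about $X$, and Section 3 contains the proofs. We write $\|\cdot\|$ for the supremum norm, and $C_0^j$ for the functions that vanish at infinity together with their first $j$ derivatives. The letter $C$ denotes positive constants, and $\asymp$ means comparability up to such constants. Finally,
\[
\delta:=\tfrac12\min\{\alpha_0,2-\alpha_1\},\qquad p_r(x):=r(r+|x|)^{-1-\alpha(x)} .
\]

\section{Preliminary and auxiliary results}

Let $T_t$ be the semigroup of $X$, $R_\lambda=\int_0^\infty e^{-\lambda t}T_t\,dt$ and $G=R_0$. The process is \emph{recurrent} if $G1_B\equiv\infty$ for every Borel set $B$ of positive Lebesgue measure. It is \emph{transient} if $\R$ is a countable union of Borel sets $B_j$ with $G1_{B_j}$ bounded. We use the following facts from \cite{SW,Twe}, which are collected in \cite[Section 2]{San13}.
\begin{itemize}
\item $X$ is conservative, and $G1_B>0$ whenever $B$ has positive Lebesgue measure. It is either recurrent or transient, and in the first case it has a nonzero $\sigma$-finite invariant measure.
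\item Every compact set $K$ is petite: there are a probability measure $a$ on $[0,\infty)$ and a nonzero measure $\nu$ such that $\int T_t1_B(x)\,a(dt)\ge\nu(B)$ for all $x\in K$ and all Borel $B$.
\end{itemize}
We also use the Foster--Lyapunov criteria in the following form, which is immediate from \cite[Theorem 2.3]{San13}.

\begin{lemma}\label{FL}
Let $V\in C^2(\R)$ with $V(x)=O(|x|^\delta)$ as $|x|\to\infty$.
\begin{enumerate}[(i)]
\item If $V(x)\to\infty$ as $|x|\to\infty$ and $\A V\le0$ outside a compact set, then $X$ is recurrent.
\item If $V$ is bounded, does not attain its supremum, and $\A V\ge0$ outside a compact set, then $X$ is transient.
\end{enumerate}
\end{lemma}

Two elementary estimates will be used often. If $T\in C^2$ is convex, then $\A(T\circ v)\ge T'(v)\A v$. If $\|\phi\|+\|\phi''\|\le1$, then by scaling
\begin{equation}\label{scale}
|\J[\phi(\cdot/r)](x)|\le Cr^{-\alpha(x)},\quad\text{and}\quad|\J[\phi(\cdot/r)](x)|\le Cp_r(x)\ \text{ if }\operatorname{supp}\phi\subseteq[-2,2].
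\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}[(i)]
\item A stationary measure has full support, and $0<P(r)\asymp\int p_r\,dm<\infty$.
\item If $X$ is recurrent, a stationary measure exists.
\item If $X$ is transient, $Gf$ is bounded for every $0\le f\in C_c(\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $0\le f\in C_c^2$, $f\ne0$. Outside the support of $f$ we have $\A f>0$, and $\A f\asymp p_1$ near infinity. So $m$ must charge the support of $f$, and $p_1\in L^1(m)$.

(ii) Let $m$ be the invariant measure and $K$ a compact set. Choose $B$ with $\nu(B)>0$ and $m(B)<\infty$. Then $m(K)\nu(B)\le m(B)$, so $m$ is Radon. For $0\le f\in C_c^2$ put $v=f-\A f$. The function $v^+$ is bounded with compact support, and $R_1v^+=f+R_1v^-$. Integrating gives $\infty>\int v^+dm=\int f\,dm+\int v^-dm$. Hence $\A f\in L^1(m)$ and $\int\A f\,dm=0$. Such functions $f$ span $C_c^2$.

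(iii) Given $K$, choose $j$ with $\nu(B_j)>0$. Then $\nu(B_j)G1_K\le\int T_tG1_{B_j}\,a(dt)\le\|G1_{B_j}\|$.
\end{proof}

We include a proof of the next lemma for completeness. It combines a gradient bound with a commutator estimate of Friedrichs type.

\begin{lemma}\label{core}
$C_c^2(\R)$ is a core for the generator of $X$.
\end{lemma}

\begin{proof}
Since $\|\A f\|\le C\|f\|_{C^2}$, it suffices to show that $(\lambda_0-\A)C_0^2$ is dense in $C_0$, where $\lambda_0=1+\|\beta'\|$. For $0<\eta<1$ let $n_\eta(x,y)=c(x)\max\{|y|,\eta\}^{-1-\alpha(x)}$ and
\[
\A_\eta h(x):=\frac{h(x+\eta\beta(x))-h(x)}\eta+\int(h(x+y)-h(x))\,n_\eta(x,y)\,dy .
\]
This is a bounded operator on $C_0^1$. We have $|\partial_xn_\eta|\le C(1+|\ln\max\{|y|,\eta\}|)\,n_\eta$. Hence
\[
|\partial_xn_\eta(x,y)|\le\bar n(y):=C(1+|\ln|y||)\big(|y|^{-1-\alpha_0}+|y|^{-1-\alpha_1}\big),
\]
and there is $\rho>0$ such that
\begin{equation}\label{absorb}
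\int_{|y|\ge|z|}|\partial_xn_\eta(x,y)|\,dy\le n_\eta(x,z)\qquad\text{whenever }\eta,|z|\le\rho .
\end{equation}

Let $\eta\le\rho$, $\lambda\ge\lambda_0$, $h\in C_0^1$ and $f=(\lambda-\A_\eta)h$. The maximum principle gives $\lambda\|h\|\le\|f\|$. Changing the sign of $h$ if necessary, choose $x$ with $h'(x)=\|h'\|$, and put $d(z)=h'(x)-h'(x+z)\ge0$. Then
\[
(\A_\eta h)'(x)\le\|\beta'\|\|h'\|-\int d(z)\,n_\eta(x,z)\,dz+\int(h(x+y)-h(x))\,\partial_xn_\eta(x,y)\,dy .
\]
In the last integral, $|y|>\rho$ contributes at most $C\|h\|$. For $|y|\le\rho$ write $h(x+y)-h(x)=yh'(x)-\int_0^yd$. The linear term integrates to zero, and by Fubini's theorem and \eqref{absorb} the other term contributes at most $\int d(z)n_\eta(x,z)\,dz$. Thus $\|h\|_{C^1}\le C\|f\|_{C^1}$, uniformly in $\eta$ and $\lambda$. As $\lambda-\A_\eta$ is invertible on $C_0^1$ for large $\lambda$, the method of continuity shows that $\lambda_0-\A_\eta$ is invertible.

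Fix $f\in C_0^1$ and let $h=(\lambda_0-\A_\eta)^{-1}f$. Write $h^\epsilon=h*\varrho_\epsilon$, where $\varrho_\epsilon$ is a standard mollifier. The drift part of $\A_\eta h^\epsilon(x)-(\A_\eta h)^\epsilon(x)$ is at most $\epsilon\|\beta'\|\|h'\|$ in absolute value. Its jump part equals
\[
\frac12\iint j(z,y)\big(h(z+y)-2h(z)+h(z-y)\big)\,dz\,dy,\qquad j(z,y)=\varrho_\epsilon(x-z)\big(n_\eta(x,y)-n_\eta(z,y)\big).
\]
Here $\int|j|\,dz\le\epsilon\bar n(y)$ and $\int|\partial_zj|\,dz\le C\bar n(y)$. The $z$-integral is therefore bounded by $C\epsilon\bar n(y)\|h\|$ and, after moving one difference onto $j$, also by $Cy^2\bar n(y)\|h'\|$. Since $\int\min\{\epsilon,y^2\}\bar n(y)\,dy\to0$, we get $\|(\lambda_0-\A_\eta)h^\epsilon-f\|\to0$ as $\epsilon\to0$, uniformly in $\eta$. For fixed $\epsilon$, the functions $h^\epsilon$ are bounded in $C_0^2$, so $\|(\A_\eta-\A)h^\epsilon\|\to0$ as $\eta\to0$. This proves the density.
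\end{proof}

Let $m$ be stationary. For $u\in C_c^2$, the identity $\int\A(u^2)\,dm=0$ gives
\begin{equation}\label{energy}
\E(u):=\frac12\iint(u(y)-u(x))^2k(x,y)\,dy\,m(dx)=-\int u\,\A u\,dm .
\end{equation}

\begin{lemma}\label{approx}
Let $0\le f\in C_c(\R)$, $f\ne0$, $\lambda>0$ and $h=R_\lambda f$. There are $u_j\in C_c^2$ such that $u_j\to h$ uniformly, $\A u_j\to\lambda h-f$ locally uniformly, and $\limsup_j\E(u_j)\le\int fh\,dm$.
\end{lemma}

\begin{proof}
We have $0<h\in C_0$. By Lemma \ref{core} there are $v_j\in C_c^2$ with $v_j\to h$ and $\A v_j\to\lambda h-f$ uniformly. Given $\epsilon>0$, take a convex $T\in C^2$ with $T(s)=0$ for $s\le\epsilon$ and $T(s)=s-2\epsilon$ for $s\ge3\epsilon$. Put $u_j=T(v_j)$. For large $j$, we have $\|u_j-v_j\|\le2\epsilon$, and $u_j$ is supported in the compact set $\{h\ge\epsilon/2\}$. Moreover $0\le u_j\le h+o(1)$ and $\A u_j\ge T'(v_j)\A v_j\ge-f-o(1)$. So \eqref{energy} gives $\limsup_j\E(u_j)\le\int fh\,dm$.

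If $K$ is compact and $\epsilon$ is small, then $u_j-v_j$ is constant on $K+[-1,1]$ for large $j$. Hence $|\A u_j-\A v_j|\le C\epsilon$ on $K$. A diagonal choice as $\epsilon\to0$ finishes the proof.
\end{proof}

\section{Proof of the main results}

We begin with the estimate behind Theorem \ref{t1}. Let $m$ be stationary and $u\in C_c^2$. Put $W(s)=\min\{|s|,1/|s|\}^\delta$ and
\[
e_r(x):=\int(u(y)-u(x))^2\,W(y/r)\,k(x,y)\,dy,\qquad e(r):=\int e_r\,dm .
\]
Since $\sum_{n\ge0}W(2^{-n}y)$ is bounded,
\begin{equation}\label{sum}
\sum_{n\ge0}e(2^n)\le C\E(u).
\end{equation}
Let $\Xi_r(x):=\int_{-\infty}^{x/r}\chi$, so that $Q(r)=\int\beta\,\Xi_r'\,dm$.

\begin{lemma}\label{key}
Let $r>0$, and let $g\in C^1(\R)$ be supported in $[-r,r]$ with $|g'|\le1/r$. Then
\begin{align}
\Big|\int gu'\,dx\Big|&\le C\sqrt{e(r)/P(r)},\label{k1}\\
\Big|\int g\,\A u\,dm-Q(r)\int gu'\,dx\Big|&\le C\sqrt{e(r)P(r)},\label{k2}
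\end{align}
where $C$ does not depend on $r$, $g$ or $u$.
\end{lemma}

\begin{proof}
Put $A=\int gu'\,dx$ and $s(x)=r^{-1}\int_{-r}^r|u(y)-u(x)|\,dy$. For $|y|\le r$ we have $k(x,y)\ge p_r(x)/(Cr)$, and $1/W$ is integrable on $[-1,1]$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{poinc}
s(x)^2p_r(x)\le Ce_r(x).
\end{equation}
Since $A=-\int g'(y)(u(y)-u(x))\,dy$, we have $|A|\le s(x)$ for every $x$. Integrating \eqref{poinc} against $m$ proves \eqref{k1}.

Let $U(x)=\int_{-\infty}^xgu'$. Then $U-A\Xi_r\in C_c^2$, so $\int\A(U-A\Xi_r)\,dm=0$. When we subtract this from $\int g\,\A u\,dm$, the terms $\beta gu'$ cancel, and
\[
\int g\,\A u\,dm-AQ(r)=\int Z\,dm,\qquad Z:=g\J u-\J U+A\J\Xi_r .
\]
By the Cauchy--Schwarz inequality it suffices to prove $|Z|\le C\sqrt{p_re_r}$. We have
\[
Z(x)=\mathrm{p.v.}\!\int\big[K(x,y)+A(\Xi_r(y)-\Xi_r(x))\big]k(x,y)\,dy,
\]
where, by integration by parts,
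\[
K(x,y):=g(x)(u(y)-u(x))-\int_x^ygu'=\int_x^yg'(z)(u(z)-u(y))\,dz .
\]

Suppose that $|x|\ge2r$. The square bracket vanishes for $|y|>r$. For $|y|\le r$ it is bounded by $2s(x)+2|u(y)-u(x)|$, and $k(x,y)\le Cp_r(x)/r$. Thus $|Z(x)|\le Cs(x)p_r(x)$, and \eqref{poinc} applies.

Suppose that $|x|<2r$, so that $p_r(x)\asymp r^{-\alpha(x)}$. By \eqref{scale}, $|A\J\Xi_r(x)|\le Cs(x)p_r(x)$. Next,
\[
|K(x,y)|\le|g(y)-g(x)|\,|u(y)-u(x)|+\frac1r\Big|\int_x^y1_{[-r,r]}(z)\,|u(z)-u(x)|\,dz\Big| .
\]
The integral of $k(x,\cdot)$ over the half-line that starts at $z$ and avoids $x$ equals $|z-x|k(x,z)/\alpha(x)$. By Fubini's theorem and the Cauchy--Schwarz inequality,
\begin{align*}
\int|K(x,y)|k(x,y)\,dy&\le C\int\min\Big\{1,\frac{|y-x|}r\Big\}|u(y)-u(x)|\,k(x,y)\,dy\\
&\le C\sqrt{e_r(x)}\,\Big(r^{-\alpha(x)}\int\frac{\min\{1,|\xi-x/r|^2\}}{|\xi-x/r|^{1+\alpha(x)}\,W(\xi)}\,d\xi\Big)^{1/2}.
\end{align*}
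The last integral is bounded uniformly for $|x|<2r$, because $\delta<\min\{1,\alpha_0,2-\alpha_1\}$. This proves \eqref{k2}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t1}}]
The first assertion follows from Lemma \ref{basic}(ii). Let $m$ be stationary. We proceed in three steps.

\textbf{Step 1.} We pass to dyadic scales. Let $r\le r'\le2r$. Clearly $P(r')\asymp P(r)$. Stationarity applied to $\Xi_{r'}-\Xi_r\in C_c^2$, together with \eqref{scale}, gives
\begin{equation}\label{Q}
|Q(r')-Q(r)|\le CP(r).
\end{equation}
Write $P_n,Q_n$ for the values at $r=2^n$, and put $\rho_n=P_n/(P_n^2+Q_n^2)$. It follows that \eqref{CF} holds if and only if $S:=\sum_{n\ge0}\rho_n=\infty$.

Fix a continuous $f\ge0$, $f\ne0$, supported in $[-\frac12,\frac12]$. Then $\int f\,dm>0$. Let $h=R_\lambda f$ and $I_\lambda=\int fh\,dm$, and let $u$ run through the sequence given by Lemma \ref{approx}.

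\textbf{Step 2.} We show that $S<\infty$ if $X$ is transient. Let $g_n(x)=\phi(2^{-n}x)$, where $\phi\in C_c^\infty(-1,1)$ equals $1$ on $[-\frac12,\frac12]$. By \eqref{k1} and \eqref{k2},
\[
\rho_n\Big(\int g_n\,\A u\,dm\Big)^2\le Ce(2^n).
\]
Sum over $n\le n_0$, use \eqref{sum}, and let $u\to h$. This gives
\[
\sum_{n\le n_0}\rho_n\Big(\int g_n(\lambda h-f)\,dm\Big)^2\le CI_\lambda\le C\|Gf\|\int f\,dm .
\]
By Lemma \ref{basic}(iii), $\|Gf\|<\infty$, so $\lambda h\to0$ uniformly as $\lambda\to0$. Letting $\lambda\to0$ and then $n_0\to\infty$, we obtain $S\int f\,dm\le C\|Gf\|<\infty$.

\textbf{Step 3.} We show that $X$ is transient if $S<\infty$. The idea is to bound the decrease of $h$ along the half-line on which the averaged drift points outwards. Take a smooth probability density $\psi$ supported in $[\frac12,1]$, and put
\[
\psi_n^\pm(x)=2^{-n}\psi(\pm2^{-n}x),\qquad u_n^\pm=\int\psi_n^\pm u\,dx,\qquad g_n^\pm(x)=\int_{-\infty}^{\pm x}(\psi_{n-1}^+-\psi_n^+).
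\]
For $n\ge1$, the functions $g_n^\pm$ are nonnegative and supported in $\{\frac12\le|x|\le2^n\}$. They satisfy $|(g_n^\pm)'|\le C2^{-n}$ and $\pm\int g_n^\pm u'\,dx=u_n^\pm-u_{n-1}^\pm$. On their supports $\A u\to\lambda h\ge0$, so $\int g_n^\pm\A u\,dm\ge-o(1)$ as $u\to h$.

Let $\sigma_n=+$ if $Q_n\ge0$, and $\sigma_n=-$ otherwise. Applying \eqref{k1} and \eqref{k2} to $g_n^{\sigma_n}$ and adding, we find
\[
(P_n+|Q_n|)\big(u_{n-1}^{\sigma_n}-u_n^{\sigma_n}\big)\le C\sqrt{e(2^n)P_n}+o(1).
\]
If $\sigma_{n-1}\ne\sigma_n$, then $|Q_n|\le CP_n$ by \eqref{Q}, and hence $1/P_n\le C\rho_n$. In that case \eqref{k1}, applied to the primitive of $\psi_{n-1}^+-\psi_{n-1}^-$, gives $|u_{n-1}^+-u_{n-1}^-|\le C\sqrt{e(2^n)\rho_n}$. So in all cases
\[
u_{n-1}^{\sigma_{n-1}}-u_n^{\sigma_n}\le C\sqrt{e(2^n)\rho_n}+o(1).
\]
Summing over $1\le n\le n_0$ and using \eqref{sum}, we get $u_0^{\sigma_0}\le u_{n_0}^{\sigma_{n_0}}+C\sqrt{S\E(u)}+o(1)$.

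By \eqref{poinc} with $r=1$, we have $|u(x)-u_0^{\sigma_0}|\le C\sqrt{e_1(x)}$ on $[-1,1]$. Therefore
\[
\int fu\,dm\le\big(u_{n_0}^{\sigma_{n_0}}+o(1)\big)\int f\,dm+C'\sqrt{\E(u)},
\]
where $C'$ depends on $f$, $m$ and $S$, but not on $\lambda$ or $n_0$. Let $u\to h$ and then $n_0\to\infty$. Since $h\in C_0$, we obtain $I_\lambda\le C'\sqrt{I_\lambda}$. Letting $\lambda\to0$ gives $\int fGf\,dm\le C'^2$. If $X$ were recurrent, we would have $Gf\equiv\infty$. So $X$ is transient.
\end{proof}

We turn to the explicit criteria. Let $\kappa(x):=c(x)|x|^{-\alpha(x)}/\alpha(x)$, so that $\beta(x)=x\kappa(x)b(x)$. For $-1<\theta<\alpha$ we have the classical formulas
\[
\alpha\int_0^\infty\frac{s^\theta\,ds}{(1+s)^{1+\alpha}}=N,\qquad
\alpha\;\mathrm{p.v.}\!\int_\R\frac{s^\theta1_{\{s>0\}}-1}{|s-1|^{1+\alpha}}\,ds=-N\,\frac{\sin\pi(\alpha/2-\theta)}{\sin(\pi\alpha/2)} .
\]
The first is a Beta integral. In the second, the principal value is the analytic continuation of $B(1+\theta,-\alpha)+B(\alpha-\theta,-\alpha)$, and the reflection formula gives the stated value. Thus, if $H(y)=v_\pm|y|^\theta$ for $\pm y>0$, then
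\begin{equation}\label{power}
\J H(x)=\kappa(x)|x|^\theta N\big[\theta v_\pm D^0\mp(v_+-v_-)\big],\qquad\pm x>0,
\end{equation}
where $N$ and $D^0$ are evaluated at $(\alpha(x),\theta)$.

Put $\Lambda(\alpha)=\Psi(1)-\Psi(\alpha)$. Differentiation gives $\partial_\theta D(x,0)=\pi^2/2-\Lambda(\alpha(x))b(x)$, that is,
\begin{equation}\label{Sig}
\partial_\theta D(x,0)+\tfrac12D(x)^2=\Sigma(\alpha(x),D(x)).
\end{equation}
Moreover $2\Sigma=\pi^2+(d-\Lambda)^2+\Lambda\,(2\pi\cot\frac{\pi\alpha}2-\Lambda)$. Both factors of the last product vanish at $\alpha=1$. Both are decreasing, since
\[
0<\Psi'(\alpha)=\sum_{j\ge0}(j+\alpha)^{-2}\le\sum_{j\in\mathbb Z}(j+\alpha/2)^{-2}=\frac{\pi^2}{\sin^2(\pi\alpha/2)} .
\]
Hence $\Sigma\ge\pi^2/2$.

\begin{lemma}\label{lyap}
Let $\omega,\theta,w_+\in C^1[t_0,\infty)$ and $g\in C^2[t_0,\infty)$. Assume that $\omega>0$, that $\omega$, $\omega'/\omega$ and $\theta$ tend to $0$, and that for large $t$
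\[
|w_+|+|g|\le M,\qquad|\theta'|+|w_+'|+|g'|+|g''|\le M\omega .
\]
Put $w_-=w_+-\theta g-g'$. Let $E>0$ and $V_\pm$ satisfy
\[
E'=\theta E,\qquad V_+'=w_+E,\qquad V_-=V_+-gE,
\]
so that $V_-'=w_-E$. Let $V\in C^2(\R)$ satisfy $V(\pm e^t)=V_\pm(t)$ for $t\ge t_0$. Then, for $x=\pm e^t$,
\[
\A V(x)=\kappa(x)N(\alpha(x),\theta(t))E(t)\big[B(x)+\mathcal R(x)\big],\qquad B(x):=w_\pm(t)D(x,\theta(t))\mp g(t),
\]
where $|\mathcal R(x)|\le C\omega(t)$ for all large $t$, and $C$ depends only on $M,\alpha_0,\alpha_1$.
\end{lemma}

\begin{proof}
Fix $x=\pm e^t$. Functions written without an argument are evaluated at $t$. The drift term is exactly $\beta(x)V'(x)=\kappa(x)b(x)w_\pm E$. Put $\hat w_+=w_+$ and $\hat w_-=w_-+g'$, and define
\[
H(\pm e^{t+s}):=V_\pm+\hat w_\pm E\,\frac{e^{\theta s}-1}\theta,\qquad s\in\R .
\]
We have $V_+-V_-=gE$ and $\hat w_+-\hat w_-=\theta g$. So, for $\theta\ne0$, $H$ is a constant plus a function of the type in \eqref{power}, and
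\[
\J H(x)=\kappa(x)NE\,[\hat w_\pm D^0\mp g].
\]
By continuity this also holds for $\theta=0$. As $D^0$ is bounded and $|\hat w_\pm-w_\pm|\le M\omega$, it remains to prove $|\J(V-H)(x)|\le C\kappa(x)\omega E$.

Choose $t_1$ such that the assumed bounds and $|\theta|,|\omega'/\omega|\le\delta/5$ hold on $[t_1,\infty)$. For $t,t+s\ge t_1$, the increments of $\theta$ and $w_\pm$ between $t$ and $t+s$ are at most $C\omega|s|e^{\delta|s|/5}$. Consequently $|E(t+s)-Ee^{\theta s}|\le C\omega Es^2e^{2\delta|s|/5}$. The function $Z_\pm(s)=(V-H)(\pm e^{t+s})$ vanishes at $s=0$, and $Z_\pm'(s)=w_\pm(t+s)E(t+s)-\hat w_\pm Ee^{\theta s}$. It follows that
\[
|Z_\pm|+|Z_\pm'|+|Z_\pm''|\le C\omega Ee^{\delta|s|},\qquad t+s\ge t_1 .
\]
Substitute $y=x\xi$ in $\J(V-H)(x)$. Since $\delta<\min\{1,\alpha_0\}$, the region $|y|\ge e^{t_1}$ contributes at most $C\kappa(x)\omega E$. For $|y|<e^{t_1}$ we have $|V(y)-H(y)|\le e^{o(t)}|x/y|^\delta$, so this region contributes at most $\kappa(x)e^{-(1-\delta)t+o(t)}$. This is $o(\kappa(x)\omega E)$, because $\omega E=e^{o(t)}$.
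\end{proof}

The function $V$ in Lemma \ref{lyap} is $O(|x|^\delta)$, so Lemma \ref{FL} applies to it. When $V_\pm$ are bounded and stay strictly below their joint supremum, we choose $V$ on $[-e^{t_0},e^{t_0}]$ to stay below it as well.

\begin{proof}[\textbf{Proof of Theorem \ref{t2}}]
Apply Lemma \ref{lyap} with
\[
\omega=t^{-2},\quad\theta=-\ell/t,\quad E=t^{-\ell},\quad g=d,\quad w_\pm=1\pm\theta d/2,
\]
where $\ell\ge1$. For large $|x|$, the quantity $B(x)$ is increasing in $b(x)$, and so is $L_d(x)$. Write $\Sigma_x=\Sigma(\alpha(x),d\sgn x)$, which is bounded. If $b(x)$ is replaced by the value for which $L_d(x)$ equals a fixed number $a$, then \eqref{Sig} gives
\[
B(x)=\frac{a+(1-\ell)\Sigma_x}t+O(t^{-2}).
\]
In case (i), we have $L_d\le a<0$ near infinity for some $a$. Take $\ell=1$. Then $\A V<0$ near infinity and $V_\pm\sim\ln t$, so $X$ is recurrent. In case (ii), we have $L_d\ge a>0$ near infinity for some $a$. Take $\ell>1$ with $(\ell-1)\sup\Sigma_x<a$. Then $\A V>0$ near infinity, and for large $t_0$ the functions $V_\pm$ increase strictly to a common finite limit. So $X$ is transient.
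\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t3}}]
By \eqref{Dini}, $q(t)$ has a limit $q_\infty$. Part (i) follows from Theorem \ref{t2} with $d$ strictly between $d_+$ and $-d_-$. We prove (ii) in three steps, writing $D(\pm e^t,\theta)=D_\pm(q(t),\theta)$.

\textbf{Step 1.} We regularize $q$. Take a summable sequence $a_n>0$ with $a_n\ge\osc_{[n-1,n+2]}q$. Choose $\eta_n\le1$ strictly decreasing to $0$ with $\sum a_n/\eta_n<\infty$, and put
\[
\omega(t):=\sum_n\frac{a_n}{\cosh(\eta_n(t-n))} .
\]
Then $\omega$ is integrable, tends to $0$, and is at least $a_n/2$ on $[n,n+1]$. Any finite number of terms contribute $o(\omega)$ as $t\to\infty$, and $\eta_n\to0$. Hence $|\omega'|+|\omega''|=o(\omega)$. Let $\bar q$ be the convolution of $q$ with a smooth probability density supported in $[-1,1]$. Then
\[
|q-\bar q|+|\bar q'|+|\bar q''|\le C\omega .
\]

In each case below, the root of \eqref{root} has the form $\vartheta(e^t)=\Theta(q(t))$, with $\Theta$ smooth near $q_\infty$ and $\Theta(q_\infty)=0$. Put $E_0(t)=\exp\int_{\ln r_0}^t\Theta(q(s))\,ds$. Our test functions depend on a real parameter $K$. We write $O(\omega)$ for a term bounded by $C\omega(t)$ for all $t\ge t_0(K)$, with $C$ independent of $K$. Since $|\omega'|+|\omega''|=o(\omega)$, the constant $M$ of Lemma \ref{lyap} will be independent of $K$, and so $\mathcal R=O(\omega)$. Since $\omega$ is integrable, we will always have $E\asymp E_0$.

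\textbf{Step 2.} Suppose that $d_\pm$ are finite. Let $F=D_++D_--\theta D_+D_-$. Then $F(q_\infty,0)=0$, and by \eqref{Sig}
\[
\sigma:=\partial_\theta F(q_\infty,0)=\Sigma(\alpha(+\infty),d_+)+\Sigma(\alpha(-\infty),d_-)>0 .
\]
The implicit function theorem gives $\Theta$, and \eqref{test} means that $\int^\infty E_0=\infty$. Apply Lemma \ref{lyap} with
\[
\theta=\Theta(\bar q)+2K\omega/\sigma,\qquad w_+=1,\qquad g=D_+(\bar q,\theta)-K\omega .
\]
Then $w_-\to1$, $B(e^t)=K\omega+O(\omega)$, and
\[
B(-e^t)=F(\bar q,\theta)-K\omega\big(1-\theta D_-(\bar q,\theta)\big)+O(\omega)=K\omega+O(\omega).
\]
So, for large $|K|$, $\A V$ has the sign of $K$ near infinity. If $\int^\infty E_0=\infty$, then $V_\pm\to\infty$, and a negative $K$ gives recurrence. Otherwise $E\to0$, the functions $V_\pm$ increase strictly to a common finite limit, and a positive $K$ gives transience.

\textbf{Step 3.} Suppose that $d_\pm$ are infinite. By reflection we may assume $d_+=+\infty$. With $\varphi=\arctan b$ we have $1/D=N\cos\varphi/(\sin\varphi+ND^0\cos\varphi)$. Hence $z_\pm:=\pm1/D_\pm$ extend smoothly to a neighbourhood of $(q_\infty,0)$, and they vanish at $q=q_\infty$ for every $\theta$. Equation \eqref{root} reads $\theta=z_+-z_-$, and the implicit function theorem again gives $\Theta$. Put $z_\pm^0=z_\pm(q,\Theta(q))>0$. Then
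\begin{equation}\label{E0}
E_0'=(z_+^0-z_-^0)E_0,
\end{equation}
and \eqref{test} means that $\int^\infty z_+^0E_0=\infty$. Apply Lemma \ref{lyap} with
\[
g=1,\qquad w_\pm=z_\pm(\bar q,\Theta(\bar q))\pm K\omega,\qquad\theta=w_+-w_-=\Theta(\bar q)+2K\omega .
\]
Since $\partial_\theta z_\pm(q,\theta)\to0$, we have $w_\pm=z_\pm(q,\theta)\pm K\omega+O(\omega)$. Therefore
\[
B(\pm e^t)=\frac{K\omega+O(\omega)}{z_\pm(q,\theta)},\qquad0<z_\pm(q,\theta)\le1 .
\]
Again, for large $|K|$, $\A V$ has the sign of $K$ near infinity.

Assume that $\int^\infty z_+^0E_0<\infty$. By \eqref{E0}, $E_0$ is bounded and $\int^\infty z_-^0E_0<\infty$. Take $K$ large and positive. Then $V$ is bounded, $V_+$ is strictly increasing and $V_-<V_+$. So $X$ is transient.

Assume that $\int^\infty z_+^0E_0=\infty$. If $E_0$ is bounded, \eqref{E0} gives $\int^\infty z_-^0E_0=\infty$. If $E_0$ is unbounded, we can choose the sequence in Step 1 so that $\sum a_nE_0(n)=\infty$, and then $\int^\infty\omega E_0=\infty$. For $K$ sufficiently negative we have $w_-\ge z_-^0+\omega$ for large $t$. In both cases $V_+>V_-\to\infty$, so $X$ is recurrent.
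\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{c1}}]
By the maximum principle, $\A f$ is never strictly positive for a $1$-periodic $f\in C^2$. By the Hahn--Banach theorem, some probability measure on $\R/\mathbb Z$ annihilates all these functions $\A f$. Its periodic lift $m$ is stationary, as one sees by periodizing a test function. For $r\ge1$,
\[
P(r)\asymp\int_{[0,1)}r^{1-\alpha(x)}m(dx)\ge\frac1r,\qquad Q(r)=\bar\beta+O(1/r),\qquad\bar\beta:=\int_{[0,1)}\beta\,dm .
\]
So we may replace $Q$ by $\bar\beta$ in \eqref{CF}. If $\alpha_0<1$, then $P$ grows at least like a positive power of $r$, because $m$ has full support. Hence $X$ is transient. If $\alpha_0\ge1$, then $P$ is bounded. For $\bar\beta=0$ this gives recurrence. For $\bar\beta\ne0$, the integral in \eqref{CF} is comparable to $\int_{[0,1)}(\alpha-1)^{-1}dm$, which is finite if $\alpha_0>1$.

It remains to show that this integral is infinite if $\alpha_0=1$. We may assume $\alpha(0)=1$. Then $\alpha(x)-1\le C|x|$, so it suffices to prove $\int_{-1}^1|x|^{-1}m(dx)=\infty$. For $\epsilon>0$ let $z=\epsilon-ix$ and
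\[
U_\epsilon(x):=\re\frac{2z^{1/2}-\log z}{\gamma(0)-i\beta(0)} .
\]
We have $\J z^s=-\gamma\,\Gamma(\alpha-s)\Gamma(-s)^{-1}z^{s-\alpha}$. For $s<0$ this follows from $\Gamma(-s)z^s=\int_0^\infty\xi^{-s-1}e^{-z\xi}d\xi$, and it extends to $s<\alpha$ by analyticity. Differentiating at $s=0$ gives $\J\log z=\gamma\,\Gamma(\alpha)z^{-\alpha}$. Let $\phi\in C_c^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$. Since the coefficients are Lipschitz,
\[
\A(\phi U_\epsilon)(x)=-\re z^{-1}+\re z^{-1/2}+O(|\ln|z||),\qquad|z|\le\tfrac14 .
\]
As $\re z^{-1/2}\ge|2z|^{-1/2}$, there is $\rho\in(0,\frac18)$ such that $\A(\phi U_\epsilon)\ge-\epsilon/(\epsilon^2+x^2)$ for $|x|,\epsilon\le\rho$.

Let $M$ bound $|\phi U_\epsilon|$ for $|x|\ge\rho$ and $\epsilon\le\rho$. Take a nonzero convex $T\in C^2$ with $T=0$ on $(-\infty,M]$ and $T'\le1$. Then $f_\epsilon=T(\phi U_\epsilon)$ is supported in $[-\rho,\rho]$. We have $\A f_\epsilon\ge-\epsilon/(\epsilon^2+x^2)$ on this interval, and $\A f_\epsilon\ge0$ elsewhere. Since $U_\epsilon\to\infty$ as $z\to0$, for small $\epsilon$ we have $f_\epsilon\ge1$ on a fixed neighbourhood of $0$, and so $\A f_\epsilon\ge1/C$ on $[1,2]$. Stationarity now gives
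\[
\liminf_{\epsilon\to0}\int_{-\rho}^\rho\frac\epsilon{\epsilon^2+x^2}\,m(dx)\ge\frac{m([1,2])}C>0 .
\]
The integrand is at most $1/|x|$. By dominated convergence, $1/|x|$ cannot be $m$-integrable near $0$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{c2}}]
Here $d_++d_-$ has the sign of $2-\alpha(+\infty)-\alpha(-\infty)$. If it is nonzero, Theorem \ref{t3}(i) agrees with \eqref{free}. Suppose that it is zero. For $\theta\ne0$, equation \eqref{root} says that $(1-\theta D(r,\theta))(1-\theta D(-r,\theta))=1$, that is,
\[
\sin\pi\Big(\frac{\alpha(r)}2-\theta\Big)\,\sin\pi\Big(\frac{\alpha(-r)}2-\theta\Big)=\sin\frac{\pi\alpha(r)}2\,\sin\frac{\pi\alpha(-r)}2 .
\]
This holds for $\theta=\frac12(\alpha(r)+\alpha(-r))-1$. When this number is $0$, it solves \eqref{root} directly. So it equals $\vartheta(r)$ for large $r$, and \eqref{test} becomes \eqref{free}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t4}}]
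Apply Lemma \ref{lyap} with $\omega=t^{-2}$, $\theta=-\ell/t$, $E=t^{-\ell}$, $g=0$ and $w_\pm=1$, where $\ell\ge1$. We have
\[
\kappa(x)\sim\frac{e^{-a(x)}}{\pi|x|},\qquad B(x)=-\frac{\pi^2(a(x)+\ell)}{2t}+O(t^{-2}).
\]
Let $v$ be a smooth function equal to $\frac\pi2|x|^{-1}(\ln|x|)^{-1-\ell}$ near infinity. Then
\[
\A V=-v\,\big[e^{-a}(a+\ell)+o(1)\big],\qquad|x|\to\infty .
\]
Let $\mu=(\bar a+\ell)\int_0^1e^{-a}$ be the mean of $e^{-a}(a+\ell)$. By Fourier series, there is a smooth periodic $\zeta$ with $-(-\Delta)^{1/2}\zeta=e^{-a}(a+\ell)-\mu$. Since $\alpha(x)\to1$, we have $\A\zeta=e^{-a}(a+\ell)-\mu+o(1)$. Further,
\[
\A(v\zeta)(x)-v(x)\A\zeta(x)=\mathrm{p.v.}\!\int(v(y)-v(x))\,\zeta(y)\,k(x,y)\,dy=o(v(x)).
\]
Indeed, on $|y-x|\le|x|/2$ we have $|v'(y)|+|v''(y)|\le Cv(x)/|x|$, and $s^{-\alpha(x)}\le C/s$ for $1\le s\le|x|$. So this region contributes $O(v(x)\ln|x|/|x|)$. The remaining region contributes $O(v(x)/|x|+|x|^{-2}\|v\|_{L^1})$. We conclude that
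\[
\A(V+v\zeta)=-v\,(\mu+o(1)).
\]
If $\bar a>-1$, take $\ell=1$. Then $\mu>0$ and $V+v\zeta\to\infty$, so $X$ is recurrent. If $\bar a<-1$, take $1<\ell<-\bar a$. Then $\mu<0$, $V$ is bounded, and $\sup V-V\asymp(\ln|x|)^{1-\ell}$ near infinity. If $v$ is chosen to vanish on a sufficiently large interval, then $V+v\zeta$ does not attain its supremum. So $X$ is transient.

Finally, let $\phi\ge0$ be smooth, $1$-periodic, not identically zero, and zero on some interval. Put $a_M=-1-\varepsilon+M\phi$, where $0<\varepsilon<\int_0^1\phi e^{-\phi}/\int_0^1e^{-\phi}$. Then $\bar a_1>-1$, while $\bar a_M\to-1-\varepsilon$ as $M\to\infty$ by dominated convergence. Fix $M>1$ with $\bar a_M<-1<\int_0^1a_M$. Multiply $a_1/\ln|x|$ and $a_M/\ln|x|$ by the same cutoff function, vanishing on a large interval, and add $1$. This gives admissible indices $\alpha\le\tilde\alpha$ that prove (i). For $\tilde\alpha$ we have $\osc_{[n,n+1]}q=O(1/n)$, and the exponent in \eqref{free} is $(\int_0^1a_M)\ln\ln r+O(1)$. Thus \eqref{free} holds although the process is transient, which proves (ii).
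\end{proof}

\end{document}
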